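# Symmetry in Constant Depth: Classifying the Permutation-Invariant Outputs of Shallow Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circuit of constant depth can sample a random bit string of even weight, although it cannot compute parity. Kane, Ostuni and Wu recently showed that, apart from i.i.d. distributions and mixtures, parity is essentially the only symmetric example for classical circuits with binary outputs.

We give the classification for quantum circuits over any fixed finite gate set, with ancillas, shared random bits, and outputs of any finite dimension. The permutation-invariant states they can approximate are the mixtures of *twisted* states $\sigma^{\otimes n}T$. Here $T$ is a positive semidefinite combination of the operators $h^{\otimes n}$, where $h$ ranges over a finite group that commutes with $\sigma$ and satisfies $\operatorname{tr}(\sigma h)=0$ for nonscalar $h$. The approximation loses only $o(1)$ in fidelity, and four layers prepare every twisted state. As consequences, we classify the locally sampleable symmetric distributions over every finite alphabet, and we show that such quantum circuits have no advantage over classical circuits with biased coins in sampling symmetric distributions.

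The main tool is a trace-norm local limit theorem, proved by Fourier analysis on $SU(q)$.

## 1 Introduction

It has been known since the 1980s that sampling can be much easier than computing. The map $x\mapsto(x_1\oplus x_2,\dots,x_n\oplus x_1)$ turns fair bits into a uniform string of even weight, and each output reads two inputs [2, 6]. Viola [21] began a systematic study of this phenomenon. Its standard test cases are the *symmetric* distributions, those invariant under all permutations of the coordinates.

For bits and classical circuits, the picture is now clear. Filmus, Leigh, Riazanov and Sokolov [11] conjectured that only six uniform distributions with symmetric support can be sampled in $\mathsf{NC}^0$. Kane, Ostuni and Wu proved this [15], and then treated all symmetric distributions on $\{0,1\}^n$ [16]. If the output of a $d$-local function is $\varepsilon$-close to symmetric, then it is close to a mixture of i.i.d. distributions, uniform even strings and uniform odd strings. Their error tends to zero with $\varepsilon$, and they suggested that it should be $O(\varepsilon)$ with no dependence on $d$. Viola [23] asked whether such results extend to other models and distributions. We study the following question.

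**Which symmetric distributions and quantum states can be generated in constant depth?**

The quantum case matters for two reasons. Shallow quantum circuits can outperform shallow classical samplers [5, 12], and symmetric functions were proposed as a route to such separations [11]. Also, permutation-invariant mixed states arise as steady states of open systems with a conserved symmetry, and they can be entangled [18].

To our knowledge, no classification was known for quantum circuits or for more than two letters. There are two obstacles. The classical proofs fix input bits until the Hamming weight becomes a sum of independent variables, and quantum wires cannot be fixed in this way. Moreover, a symmetric quantum state is not described by one weight or histogram, because its collective observables do not commute.

### 1.1 Our Contributions

**Conceptual contribution: twisted states.** We identify what replaces parity. It is a finite group, possibly nonabelian, that commutes with the one-site state $\sigma$ and whose nonscalar elements have expectation zero in $\sigma$. A twisted state is $\sigma^{\otimes n}$ reweighted according to the global charge of such a group (Definition 2).

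**Modeling contribution: local systems.** We treat random bits and quantum wires as inputs of one kind of object, a *local system*. Only inputs of large degree are ever fixed, and these are classical.

**Technical contribution: the classification.** We prove a local limit theorem for local systems (Theorem 1). From it we deduce the main result (Theorem 2): for the output $\rho$ of any constant-depth circuit, there is a mixture $\tau$ of twisted states with
$$F(\omega,\tau)\ge F(\omega,\rho)-o(1)\quad\text{for every symmetric state }\omega,$$
where $F$ is the fidelity. We give three applications.

- **First (Theorem 3 and Corollary 1),** every twisted state can be prepared in four layers. Hence the classification is necessary and sufficient.
- **Second (Corollary 2),** for qubits the twisted states are the i.i.d. states and, up to a change of basis, the states $2^{-n}(\mathbb 1+a\mathsf X^{\otimes n}+b\mathsf Y^{\otimes n}+c\mathsf Z^{\otimes n})$.
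- **Third (Theorem 4 and Corollary 3),** over any alphabet, the sampleable symmetric distributions are mixtures of i.i.d. distributions conditioned on a sum in a finite abelian group. The error is $2\varepsilon+o(1)$ at every constant depth, and there is no quantum advantage.

## 2 Preliminaries

Fix $q\ge2$, and let $[n]=\{1,\dots,n\}$. A state is a density matrix. A state on $(\mathbb C^q)^{\otimes n}$ is *symmetric* if it commutes with all permutations of the $n$ sites. We write $\operatorname{Sym}\rho$ for the average of $\rho$ over these permutations, $\rho_A$ for its marginal on $A\subseteq[n]$, and $O_i$ for the matrix $O$ acting on site $i$. Distributions are identified with diagonal states. In statements about sequences, $n$ runs through an infinite set of integers and is usually omitted from the notation.

**Fidelity.** For a state $\omega$ and a matrix $\mu\ge0$, let $F(\omega,\mu)=\|\sqrt\omega\sqrt\mu\|_1$. Let $\operatorname{ov}(\mu)$ be the maximum of $F(\omega,\mu)$ over symmetric states $\omega$. We use the following standard facts; see [24].

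- **(F1)** $F(\omega,AA^\dagger)=\|\sqrt\omega A\|_1$ for every rectangular $A$. Hence $F(\omega,\cdot)$ is monotone and subadditive, and $F(\omega,\mu)\le\sqrt{\operatorname{tr}\mu}$.
- **(F2)** Applying one channel to both arguments does not decrease $F$.
- **(F3)** $|F(\omega,\mu)-F(\omega,\mu')|\le\|\mu-\mu'\|_1^{1/2}$.
- **(F4)** For diagonal arguments, $M(\omega,\mu)=\sum_y\min\{\omega(y),\mu(y)\}$ is monotone and subadditive in $\mu$, and $M\le F$. For distributions, $1-M$ is the total variation distance $d_{\rm TV}$.

**Sunflower lemma [10].** Among more than $w!\,s^{w+1}$ sets of size at most $w$, with repetitions allowed, there are $s$ whose pairwise intersections all equal one set, called the kernel.

**Central limit theorem [13].** For each $n$, take at most $n$ uniformly bounded real random variables. Suppose there is a graph on them, of uniformly bounded degree, such that disjoint subfamilies with no edge between them are independent. If the sum has variance $\Omega(n)$, then the standardized sum converges in distribution to the standard normal.

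**Schur–Weyl duality.** There is a decomposition $g^{\otimes n}=\bigoplus_\lambda g_\lambda\otimes\mathbb 1_{m_\lambda}$, where the maps $g\mapsto g_\lambda$ are inequivalent irreducible representations of $SU(q)$, of dimensions $d_\lambda$. Every operator commuting with all site permutations has the form $\bigoplus_\lambda\Delta_\lambda\otimes\mathbb 1_{m_\lambda}/m_\lambda$.

## 3 The Circuit Model and Twisted States

Let $\mathcal U$ be a finite set of unitary gates, each acting on some number of $q$-dimensional wires.

**Definition 1 ($(d,\mathcal U)$-circuit).** The circuit has any number of wires, initialized to $|0\rangle$, and any number of independent fair *seed bits*. It has $d$ layers, each consisting of gates on fixed disjoint tuples of wires. Each gate is an element of $\mathcal U$ or an identity of the same arity, selected by an arbitrary function of at most $d$ seed bits. The *output state* is the state of $n$ designated wires, averaged over the seed. A *restriction* is the circuit obtained by fixing some seed bits.

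**Example 1.** Without seed bits, these are $\mathsf{QNC}^0$ circuits with ancillas. A *$d$-local function* $\{0,1\}^m\to\{0,\dots,q-1\}^n$, in which each output reads at most $d$ fair bits, is a single layer of cyclic shifts. Measuring the outputs amounts to one more layer, which copies them to fresh wires.

**Definition 2 (Twisted state).** Let $\sigma$ be a state on $\mathbb C^q$ with support $W$. Let $G$ be a finite subgroup of $SU(W)$ containing the scalar matrices of $SU(W)$. The pair $(\sigma,G)$ is *admissible* if
$$h\sigma=\sigma h\ \text{ for all }h\in G,\qquad \operatorname{tr}(\sigma h)=0\ \text{ for all nonscalar }h\in G.$$
A *$(\sigma,G)$-twisted state* is a state $\sigma^{\otimes n}T$ on $W^{\otimes n}$, where $T\ge0$ lies in the linear span of $\{h^{\otimes n}:h\in G\}$. For a set $\mathcal P$ of admissible pairs, a *$\mathcal P$-mixture* is a convex combination of twisted states with pairs in $\mathcal P$.

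Let $\bar G$ be $G$ modulo scalars. Representatives of its classes are orthonormal for the inner product $\operatorname{tr}(\sigma a^\dagger b)$, so $|\bar G|\le q^2$.

**Example 2.** Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices and let $\sigma=\mathbb 1/2$. The group generated by $\mathrm i\mathsf Z$ gives the uniform even string $2^{-n}(\mathbb 1+\mathsf Z^{\otimes n})$. The group generated by $\mathrm i\mathsf X$ and $\mathrm i\mathsf Z$ gives Smolin's bound entangled state and its generalizations [1, 20].

**Generality and limitations of the model.** There is no geometric constraint, and a seed bit may be read by every gate. The gate set is arbitrary, but it must not change with $n$. This corresponds to the use of fair input bits in [15, 16].

## 4 Shallow Circuits as Local Systems

We describe a circuit by its action on output observables.

**Definition 3 (Local system).** A *system* has finitely many *inputs* $j$, each with a finite-dimensional Hilbert space and a unit vector $\xi_j$. Each *output* $i\in[n]$ has a nonempty set $L_i$ of inputs and a unital $*$-homomorphism $\alpha_i$ from $q\times q$ matrices to operators acting on $L_i$. The ranges of different $\alpha_i$ commute. With $\xi=\bigotimes_j\xi_j$, the output state $\rho$ is defined by
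$$\operatorname{tr}\big(\rho\,(O^{(1)}\otimes\dots\otimes O^{(n)})\big)=\langle\xi,\alpha_1(O^{(1)})\cdots\alpha_n(O^{(n)})\xi\rangle.$$

The *degree* of an input is the number of sets $L_i$ containing it. Put $L(A)=\bigcup_{i\in A}L_i$ and $N(A)=\{i:L_i\cap L(A)\ne\emptyset\}$. Sets of outputs are *separated* if their sets $L(\cdot)$ are pairwise disjoint. In that case their joint marginal is a product.

The *type* of $i$ consists of $\alpha_i$ and the vectors $\xi_j$ for $j\in L_i$, up to renaming the inputs. When the types come from a finite set, there are only finitely many configurations of $k$ outputs and their inputs, for each $k$. In particular, there are only finitely many $k$-site marginals.

**Lemma 1.** Given $q,d,\mathcal U$, there are a constant $D$ and a finite set of types such that every $(d,\mathcal U)$-circuit is a system with these types. Its inputs are the wires and the seed bits. Every $L_i$ has size at most $D$, and every wire has degree at most $D$. A restriction changes the sets $L_i$ only by deleting the fixed bits.

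The proof is in Appendix A. Seed bits can have large degree, so we first consider systems in which this is rare.

**Definition 4 (Sparse sequence; good output).** Let $B_k$ be the set of outputs $i$ such that $L_i$ contains an input of degree greater than $k$. A sequence of systems is *sparse* if its types come from one finite set and $\lim_{k\to\infty}\limsup_n|B_k|/n=0$. An output $i$ is *$\sigma$-good* if $\rho_{N(i)}=\sigma^{\otimes N(i)}$.

## 5 Solving the Classification Problem

### 5.1 The Sparse Case

**Intuitions.** The *characteristic function* $\chi_\rho(g)=\operatorname{tr}(\rho g^{\otimes n})$ determines $\operatorname{Sym}\rho$. For diagonal $g$, it is the Fourier transform of the histogram of the measured letters. For an i.i.d. state of full rank, its modulus has peaks of width $n^{-1/2}$ at the scalars only. For uniform even strings, there is another peak at $\mathsf Z$.

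In general, a peak at $g$ requires $g$ to be *conserved*: if we apply $g^{\otimes n}$ and run the circuit backwards, almost every input returns to its initial state. The task is to locate the conserved elements and to find the shape of each peak.

**Theorem 1 (Local limit theorem).** Let $\sigma$ have full rank. Consider a sparse sequence of systems and sets $Y\subseteq[n]$ with $|Y|=o(n)$. Suppose that

(a) every output outside $Y$ is $\sigma$-good, and

(b) $\operatorname{tr}\big(\rho(\sum_{i\in Y}O_i)^2\big)=o(n)$ for every Hermitian $O$ with $\operatorname{tr}(\sigma O)=0$.

Then there are an admissible pair $(\sigma,G)$ and $(\sigma,G)$-twisted states $\tau$ such that $\|\operatorname{Sym}\rho-\tau\|_1\to0$ along a subsequence. The group $G$ lies in a countable collection determined by $\sigma$ and the set of types.

**Proof sketch.** Let $e_i(g)$ measure the failure of $g$ to be conserved at a good output $i$. If $h$ is conserved there and $z=\operatorname{tr}(\sigma h^\dagger g)$, we show
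$$e_i(g)\ge|z|^{|N(i)|-1}\sqrt{1-|z|^2}.\tag{1}$$
Thus two conserved elements are proportional or orthogonal. This gives a finite admissible group, and Gaussian decay of $\chi_\rho$ away from it. The central limit theorem gives the shape of each peak. Fourier inversion then gives convergence in trace norm. The full proof is in Appendix B.1. ∎

### 5.2 The General Case

**Theorem 2 (Classification).** Fix $q,d,\mathcal U$ and $\delta>0$. There are a finite set $\mathcal P$ of admissible pairs and a number $n_0$ with the following property. For every $(d,\mathcal U)$-circuit with $n\ge n_0$ outputs and output state $\rho$, there is a $\mathcal P$-mixture $\tau$ such that
$$F(\omega,\tau)\ge F(\omega,\rho)-\delta\quad\text{for every symmetric state }\omega.$$
If the circuit has no seed bits, then $\tau$ is a single twisted state.

**Uses and limitations of Theorem 2.** The theorem makes no assumption on $\rho$, and one $\tau$ serves all targets $\omega$. It is therefore informative even when the fidelity is a small constant. The proof uses compactness and gives no explicit bound on $n_0$.

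**Proof sketch.** Many separated blocks with asymmetric marginals force exponentially small fidelity with every symmetric state. Using this test, we split the seed space into a few subcubes on which almost all outputs are pairwise i.i.d. We then fix $o(n)$ more bits to obtain sparse systems. Apart from a small total probability, each resulting piece fails the test or is covered by Theorem 1. The full proof is in Appendices B.2 and B.3. ∎

## 6 Applications: Symmetric States and Distributions

The proofs for this section are in Appendix C.

**The first application** combines Theorem 2 with a matching construction.

**Theorem 3 (Four layers suffice).** For $n\ge q$, every twisted state is the exact output of a four-layer circuit without seed bits, whose gates act on at most $4q$ wires. All gates but one come from a finite set that depends only on the admissible pair.

Call a sequence $(\omega_n)$ *shallow* if for every $\varepsilon>0$ there are $d$ and $\mathcal U$ such that, for all large $n$, the output of some $(d,\mathcal U)$-circuit has fidelity at least $1-\varepsilon$ with $\omega_n$.

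**Corollary 1.** A sequence $(\omega_n)$ of symmetric states is shallow if and only if for every $\varepsilon>0$ there is a finite $\mathcal P$ such that, for all large $n$, some $\mathcal P$-mixture has fidelity at least $1-\varepsilon$ with $\omega_n$.

**The second application** is an explicit list for qubits.

**Corollary 2.** For $q=2$, the twisted states are the i.i.d. states and the states
$$2^{-n}\,u^{\otimes n}\big(\mathbb 1+a\mathsf X^{\otimes n}+b\mathsf Y^{\otimes n}+c\mathsf Z^{\otimes n}\big)(u^\dagger)^{\otimes n},$$
where $u$ is unitary and the real numbers $a,b,c$ make the matrix positive semidefinite.

**The third application** concerns distributions. A *balanced labeling* $(\pi,\phi)$ consists of a distribution $\pi$ on $\{0,\dots,q-1\}$ and a map $\phi$ from its support to a finite abelian group $\Gamma$, such that $\phi(a)$ is uniform on $\Gamma$ when $a\sim\pi$. For $s\in\Gamma$, let $\mathcal D(\pi,\phi,s)$ be $\pi^{\otimes n}$ conditioned on $\sum_i\phi(y_i)=s$.

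A circuit has *classical output* if its output is diagonal for every value of the seed. This covers local functions and measured quantum circuits.

**Theorem 4 (Symmetric distributions over any alphabet).** Fix $q,d,\mathcal U$ and $\delta>0$. There is a finite set of balanced labelings such that the following holds for all large $n$. If a $(d,\mathcal U)$-circuit has classical output $\rho$, then some mixture $\nu$ of the corresponding distributions $\mathcal D(\pi,\phi,s)$ satisfies
$$d_{\rm TV}(\omega,\nu)\le d_{\rm TV}(\omega,\rho)+\delta\quad\text{for every symmetric distribution }\omega.$$
Without seed bits, $\nu$ uses one labeling. For a $d$-local function, each $\pi$ takes values in $2^{-d}\mathbb Z$ and each $|\Gamma|$ is a power of two.

In particular, if $\rho$ is $\varepsilon$-close to symmetric, then $d_{\rm TV}(\rho,\nu)\le2\varepsilon+\delta$. For $q=2$, either $\Gamma$ is trivial, or $\Gamma=\mathbb Z_2$ and $\pi$ is uniform. Taking $\delta=\varepsilon$, we recover the list in [16] with error $3\varepsilon$.

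**Corollary 3 (No quantum advantage).** For a measured circuit without seed bits, the distribution $\nu$ in Theorem 4 is the exact output of a function of independent biased bits in which each output reads at most $3q$ bits.

**Example 3.** Let $\omega$ be the $1/4$-biased product distribution conditioned on even weight. Consider the even strings whose weight is within $n^{2/3}$ of $n/4$. They have mass $1-o(1)$ under $\omega$, and at most $1/2+o(1)$ under each fixed binary $\mathcal D(\pi,\phi,s)$. Hence every measured $(d,\mathcal U)$-circuit is at distance at least $1/2-o(1)$ from $\omega$.

## 7 Related Work and Discussions

Table 1 compares the classifications. In each row, the output is assumed $\varepsilon$-close to a target and $n$ is large.

| Work | Circuits | Targets | Error |
|---|---|---|---|
| [15] | classical | uniform on a symmetric set of bit strings | $O(\varepsilon)$ |
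| [16] | classical | symmetric, binary | tends to $0$ with $\varepsilon$, for fixed $d$ |
| Theorem 4 | classical or quantum | symmetric, any alphabet | $2\varepsilon+o(1)$ |
| Theorem 2 | quantum, with a seed | symmetric mixed states | $o(1)$ loss in fidelity |

*Table 1. Classifications of symmetric outputs.*

**Classical sampling.** The closest work is [16]. It also describes the mixing weights by sparse low-degree polynomials, and it proposes a classification for exact sampling. We address neither point. Fixing high-degree inputs and taking a union bound over their values comes from [14, 22]. Sunflowers are used for sampling bounds in [11]. Symmetrization and a decomposition into subcubes appear in [15].

**Shallow quantum circuits.** Bene Watts and Parham [5] and Grier et al. [12] separated shallow quantum sampling from shallow classical sampling. The separation in [12] uses a finite gate set and allows biased classical inputs. By Corollary 3, no symmetric target gives a separation of that kind. Bounding an output probability through independent local deviations is a standard step, used for example in [7]. Our construction in Theorem 3 is a group version of the "poor man's cat state" of [4].

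**Symmetric states.** Finite de Finetti theorems [8, 9, 19] describe a symmetric state after sites have been discarded. Discarding a single site erases the twist, so these theorems cannot detect it. Moharramipour et al. [18] study the entanglement and preparation of maximally mixed states in a symmetry sector.

**Technical novelty.** Characteristic functions of states on groups are studied in [17]. Plancherel's identity combined with a cutoff is used for the bosonic central limit theorem in [3]. The main new ingredient here is inequality (1), together with the finite group it produces. It replaces the analysis of weights modulo $\ell$ in [15, 16], and it requires no conditioning on inputs of bounded degree.

## 8 Summary and Future Work

Symmetric states of constant depth are, up to small error, mixtures of i.i.d. states twisted by a finite group with at most $q^2$ elements modulo scalars. Three directions remain. **More general models:** our proof does not cover gates that vary with $n$, or unbounded fan-out of measurement outcomes. **Stronger theorems:** an explicit rate would give lower bounds at growing depth. **More applications:** the method may extend to states that are symmetric within each of several blocks.

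## A Materials for Section 4

**Proof of Lemma 1.** Give each wire the vector $|0\rangle$ and each seed bit the vector $(|0\rangle+|1\rangle)/\sqrt2$. Let $U_x$ be the unitary applied when the seed is $x$. Put $U=\sum_x|x\rangle\langle x|\otimes U_x$ and $\alpha_i(O)=U^\dagger O_iU$. This gives the correct output state.

Let $L_i$ consist of the wires in the backward light cone of $i$ and the seed bits read by the gates in that cone. Gates outside the cone cancel in $\alpha_i$. Forward and backward light cones of wires have bounded size. Up to renaming, there are finitely many backward cones with their gates and selection functions. A restriction keeps the layout of the gates. ∎

For any sparse sequence, $D$ denotes a bound on the sizes of the sets $L_i$.

**Lemma 2.** Consider a sparse sequence and sets $A\subseteq[n]$.

(a) If $|A|=o(n)$, then $|N(A)|=o(n)$.

(b) If $|A|=\Omega(n)$, then for large $n$ there is $J\subseteq A$ with $|J|=\Omega(n)$ such that the sets $N(i)$, $i\in J$, are separated and have bounded size.

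**Proof.** An element of $N(A)\setminus B_k$ shares an input of degree at most $k$ with $A$. Hence
$$|N(A)|\le|B_k|+Dk|A|\quad\text{for every }k.$$
This proves (a). It also shows that the upper density of $N(A)$ tends to zero with that of $A$.

For (b), we can therefore fix $k$ such that $|N(N(B_k))|\le|A|/2$ for large $n$. Join two outputs if they share an input. Around any $i\notin N(N(B_k))$, the ball of radius three has at most $(Dk)^3$ elements. Greedily choose $\Omega(n)$ elements of $A\setminus N(N(B_k))$ at pairwise distance at least four. Their neighborhoods are separated. ∎

## B Materials for Section 5

### B.1 Proof of Theorem 1

Write $\sigma(O)=\operatorname{tr}(\sigma O)$, $V_g^A=\prod_{i\in A}\alpha_i(g)$, and $V_g=V_g^{[n]}$. Then $\chi(g):=\chi_\rho(g)=\langle\xi,V_g\xi\rangle$. Distances in $SU(q)$ are measured in the Frobenius norm $\|\cdot\|_2$. Positive constants $c,C$ may depend on the sequence, but not on $n$.

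The letter $X$ denotes a traceless Hermitian matrix. Put $X^0=X-\sigma(X)\mathbb 1$ and $v(X)=\sigma((X^0)^2)$. Since $\sigma$ has full rank, $|\sigma(g)|<1$ for every nonscalar unitary $g$, and
$$c\|X\|_2^2\le v(X)\le\|X\|_2^2,\qquad 1-|\sigma(e^{\mathrm iX})|^2=v(X)+O(\|X\|_2^3).\tag{2}$$

**Step 1: Conserved elements at one output.** Let $Q_i$ project the inputs in $L_i$ onto their initial vectors. Define
$$e_i(g)=\|(\mathbb 1-Q_i)V_g\xi\|=\|(\mathbb 1-Q_i)V_g^{N(i)}\xi\|.$$
The two expressions agree because the omitted factors are unitaries commuting with $Q_i$. Say that $g$ is *conserved at $i$* if $e_i(g)=0$.

Let $i$ be good, let $h$ be conserved at $i$, and let $g\in SU(q)$. Put $m=|N(i)|$, $u=V_h^{N(i)}\xi$, $w=V_g^{N(i)}\xi$, and $z=\sigma(h^\dagger g)$. For every $O$,
$$Q_iu=u,\qquad Q_i\alpha_i(O)Q_i=\sigma(O)Q_i,\qquad\langle u,\alpha_i(O)w\rangle=\sigma(h^\dagger Og)\,z^{m-1}.$$
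Taking $g=h$ gives $\sigma(h^\dagger Oh)=\sigma(O)$ for all $O$. So $h$ commutes with $\sigma$.

For general $g$, take the unitary $O=hg^\dagger$, for which $\sigma(O)=\bar z$. Since $\langle u,w\rangle=z^m$,
$$\langle u,\alpha_i(O)(\mathbb 1-Q_i)w\rangle=z^{m-1}-\bar zz^m=z^{m-1}(1-|z|^2).$$
By Cauchy–Schwarz, the left side has modulus at most
$$\|(\mathbb 1-Q_i)\alpha_i(O^\dagger)u\|\,e_i(g)=\sqrt{1-|z|^2}\,e_i(g).$$
This proves (1).

By (1) and (2), $e_i(he^{\mathrm iX})\ge c\|X\|_2$ for all sufficiently small $X$. The zeros of the continuous function $e_i$ on the compact group $SU(q)$ are thus isolated, so they are finite in number. Taking $h=\mathbb 1$ in (1) shows that every nonscalar zero $g$ has $\sigma(g)=0$.

**Step 2: The group.** For each $k$, the functions $e_i$ with $i\notin B_k$ belong to a finite set determined by the types. So countably many functions can occur. Pass to a subsequence along which, for each such function $e$, the fraction of outputs that are good and have $e_i=e$ converges to a limit $p_e$. By sparsity and (a), $\sum_ep_e=1$.

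Let $G\subseteq SU(q)$ be the common zero set of the functions $e$ with $p_e>0$. Equivalently, $G$ consists of the elements conserved at all but $o(n)$ outputs. By Step 1, $G$ is finite, and it is the common zero set of finitely many functions $e^1,\dots,e^b$ with positive frequencies. Hence there are countably many possibilities for $G$.

Suppose $h$ is conserved at every output in $N(i)$. Then in $V_h\xi$, all inputs in $L(N(i))$ are in their initial states. Therefore
$$e_i(gh)=\|(\mathbb 1-Q_i)V_g^{N(i)}V_h\xi\|=e_i(g).$$
By Lemma 2(a), $G$ is closed under multiplication. It is finite and contains the scalars, so it is a group. By Step 1, $(\sigma,G)$ is admissible.

**Step 3: Decay away from $G$.** We have $\max_ae^a(g)\ge c\operatorname{dist}(g,G)$. Near $G$ this follows from Step 1, and elsewhere from compactness.

For each $a$, Lemma 2(b) gives a set $J$ of $\Omega(n)$ outputs with $e_i=e^a$ and separated neighborhoods. Since every $Q_i$ fixes $\xi$,
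$$|\chi(g)|\le\Big\|\Big(\prod_{i\in J}Q_i\Big)V_g\xi\Big\|=\prod_{i\in J}\|Q_iV_g^{N(i)}\xi\|=\big(1-e^a(g)^2\big)^{|J|/2}.$$
Choosing the best $a$ for each $g$, we get for large $n$
$$|\chi(g)|\le C\exp\big(-cn\operatorname{dist}(g,G)^2\big)\quad\text{for all }g\in SU(q).\tag{3}$$

**Step 4: The shape of each peak.** Fix $h\in G$ and $X\ne0$, and let $g=e^{\mathrm iX^0/\sqrt n}$. We claim that
$$\chi(hg)=\chi(h)\,e^{-v(X)/2}+o(1).\tag{4}$$
Fix a large $k$. Let $A$ consist of the outputs outside $Y\cup B_k$ at which $h^{-1}$ is conserved. The upper density $\theta_k$ of its complement tends to zero as $k\to\infty$.

Two distinct good outputs are neighbors or are separated. In both cases their marginal is $\sigma\otimes\sigma$. Using (b) for the outputs in $Y$, we obtain
$$\|V_g\xi-V_g^A\xi\|\le n^{-1/2}\Big\|\sum_{i\notin A}\alpha_i(X^0)\xi\Big\|\le\sqrt{v(X)\theta_k}+o(1).$$
In $V_{h^{-1}}\xi$, the inputs in $L(A)$ are in their initial states, and $V_g^A$ acts only on these inputs. Hence
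$$\langle V_{h^{-1}}\xi,V_g^A\xi\rangle=\chi(h)\,\langle\xi,V_g^A\xi\rangle.$$
Measuring $X^0$ at each output in $A$ gives bounded centered variables with a dependency graph of degree at most $Dk$. Their sum has variance $v(X)|A|$. The central limit theorem gives
$$\langle\xi,V_g^A\xi\rangle=e^{-v(X)|A|/(2n)}+o(1).$$
Since $\chi(hg)=\langle V_{h^{-1}}\xi,V_g\xi\rangle$, letting $n\to\infty$ and then $k\to\infty$ proves (4).

**Step 5: The twisted state.** Define
$$T=\frac1q\sum_{f\in G}\overline{\chi(f)}\,f^{\otimes n},\qquad\tau=\sigma^{\otimes n}T.$$
The operator $|G|^{-1}\sum_f\bar f^{\otimes n}\otimes f^{\otimes n}$ is an orthogonal projection. Take the expectation of its first factor in the complex conjugate of $\rho$. The result is $qT/|G|$, so $T\ge0$. Since $T$ commutes with $\sigma^{\otimes n}$, also $\tau\ge0$. Moreover,
$$\chi_\tau(g)=\frac1q\sum_{f\in G}\overline{\chi(f)}\,\sigma(fg)^n.$$
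At $g=\mathbb 1$ only the $q$ scalars contribute, so $\operatorname{tr}\tau=1$. Thus $\tau$ is a twisted state.

By (2) and compactness, $|\sigma(fg)|\le\exp(-c\operatorname{dist}(g,G)^2)$. So $\chi_\tau$ satisfies the bound (3).

Now take $h$ and $g$ as in Step 4. In $\chi_\tau(hg)$, the $q$ terms with $fh$ scalar add up to $\chi(h)\sigma(g)^n$. The other terms tend to zero, because $\sigma(fhg)\to0$. Hence $\chi_\tau(hg)$ also equals the right side of (4).

**Step 6: Fourier inversion.** Let $\Delta=\operatorname{Sym}\rho-\tau$ and $\kappa=q^2-1$. With respect to Haar measure on $SU(q)$, we claim that
$$\|\chi-\chi_\tau\|_{L^2}=o(n^{-\kappa/4}).\tag{5}$$
Outside fixed small neighborhoods of the points of $G$, the function $|\chi-\chi_\tau|^2$ is exponentially small by (3). Near $h\in G$, substitute $he^{\mathrm iX/\sqrt n}$. The Jacobian is $O(n^{-\kappa/2})$. The integrand is at most $Ce^{-c\|X\|_2^2}$, and it tends to zero pointwise by Steps 4 and 5, since replacing $X$ by $X^0$ changes only a common phase. Dominated convergence proves (5).

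Fix $\eta>0$. The set $\{e^{\mathrm iX/\sqrt n}:\|X\|_2\le\eta\}$ has Haar measure $\Theta(n^{-\kappa/2})$. Let $S$ be the Haar average of $(e^{\mathrm iX^0/\sqrt n})^{\otimes n}$ over this set. Then
$$S=\int w(g)g^{\otimes n}dg=\bigoplus_\lambda S_\lambda\otimes\mathbb 1$$
for a function $w$ with $\|w\|_{L^2}=O(n^{\kappa/4})$. Schur orthogonality gives
$$\sum_\lambda d_\lambda\|S_\lambda\|_2^2\le\|w\|_{L^2}^2,\qquad\sum_\lambda d_\lambda^{-1}\|\Delta_\lambda\|_2^2=\|\chi-\chi_\tau\|_{L^2}^2.$$
By Cauchy–Schwarz and (5),
$$\|S\Delta\|_1=\sum_\lambda\|S_\lambda\Delta_\lambda\|_1\le\sum_\lambda\|S_\lambda\|_2\|\Delta_\lambda\|_2=o(1).$$

For a state $\mu$ and a unitary $U$,
$$\|(\mathbb 1-U)\mu\|_1\le\|(\mathbb 1-U)\sqrt\mu\|_2=\sqrt{2-2\operatorname{Re}\operatorname{tr}(\mu U)}.$$
Take $\mu\in\{\operatorname{Sym}\rho,\tau\}$ and $U=(e^{\mathrm iX^0/\sqrt n})^{\otimes n}$. By Steps 4 and 5 with $h=\mathbb 1$, the right side tends to $\sqrt{2-2e^{-v(X)/2}}\le\eta$. Averaging over $X$ gives $\|(\mathbb 1-S)\mu\|_1\le\eta+o(1)$, by bounded convergence.

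Therefore $\|\Delta\|_1\le2\eta+o(1)$. Since $\eta$ is arbitrary, the theorem follows. ∎

### B.2 Three Lemmas on Asymmetry

**Lemma 3.** Given a finite set of types and an integer $k$, there is $c>0$ with the following property. If a system has $s$ separated sets of at most $k$ outputs, none with a symmetric marginal, then $\operatorname{ov}(\rho)\le2e^{-cs}$.

**Proof.** Let $\rho_b$ be the marginal of the $b$-th set. There are finitely many possible marginals. So there is a constant $\gamma>0$ such that each set has a transposition $t_b$ with $\|\rho_b-t_b\rho_bt_b\|_1\ge\gamma$.

Put $O_b=\operatorname{sgn}(\rho_b-t_b\rho_bt_b)$, with $\operatorname{sgn}0=0$. Then $t_bO_bt_b=-O_b$ and $\operatorname{tr}(\rho_bO_b)\ge\gamma/2$. Measure every $O_b$, and accept if the outcomes sum to at least $\gamma s/4$.

Under $\rho$, the outcomes are independent. Under a symmetric $\omega$, their joint law is invariant under changing any one sign, so the signs are independent and fair given the absolute values. By Hoeffding's inequality, the probabilities of rejecting $\rho$ and of accepting $\omega$ are both at most $e^{-\gamma^2s/32}$. By (F2), $F(\omega,\rho)\le2e^{-\gamma^2s/64}$. ∎

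**Lemma 4.** Every sparse sequence has a subsequence along which either $\operatorname{ov}(\rho)\le e^{-\Omega(n)}$, or all but $o(n)$ outputs are $\sigma$-good for one fixed one-site marginal $\sigma$.

**Proof.** Pass to a subsequence along which a fixed $\sigma$ is the marginal of $\Omega(n)$ outputs. If the second alternative fails, pass to a further subsequence along which $\Omega(n)$ outputs are not $\sigma$-good.

Lemma 2(b) gives two sets of size $\Omega(n)$. The set $J$ consists of outputs that are not good, with separated neighborhoods of size at most a constant $k$. The set $J'$ consists of separated outputs with marginal $\sigma$.

Keep $s=\min\{|J|,\lfloor|J'|/(Dk+k)\rfloor\}$ members of $J$. Their neighborhoods use at most $Dks$ inputs, so at least $ks$ members of $J'$ are separated from all of them. Add $|N(i)|$ of these members to each kept $N(i)$, using none twice. The resulting $s$ sets are separated. Their marginals are $\rho_{N(i)}\otimes\sigma^{\otimes|N(i)|}$, and these change when the two halves are exchanged. Apply Lemma 3. ∎

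From now on, fix $q,d,\mathcal U$. Let $\Sigma$ be the finite set of one-site marginals of $(d,\mathcal U)$-circuits. It contains $|0\rangle\langle0|$. Put $t=\lceil\log\log n\rceil$.

**Lemma 5.** For large $n$, the seed space of every $(d,\mathcal U)$-circuit can be partitioned into $(\log n)^{O(1)}$ subcubes of three kinds.

- *Far* subcubes, whose output states have $\operatorname{ov}\le2n^{-c}$.
- *Regular* subcubes. Here every unfixed seed bit has degree at most $n/t$. Also, there are $\sigma\in\Sigma$ and a set $E$ of $(\log n)^{O(1)}$ outputs such that every pair of outputs outside $E$ has marginal $\sigma\otimes\sigma$.
- *Undecided* subcubes, of total probability $o(1)$.

All constants depend only on $q,d,\mathcal U$.

**Proof.** The degrees sum to at most $Dn$. So at most $Dt$ seed bits have degree greater than $n/t$. Split on all of them, and call the resulting subcubes undecided.

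Let $s=2^{3D}\lceil\log n\rceil$. We perform $t$ rounds. In each round and each undecided subcube, choose a maximal family of disjoint triples of outputs whose marginals are not symmetric.

Suppose the family has at most $(3D)!\,s^{3D+1}$ members, and let $E$ be its union. All triples outside $E$ are symmetric, so all ordered pairs outside $E$ have the same marginal. Each output has $O(n/t)$ neighbors, so some such pair is separated. The common marginal is therefore $\sigma\otimes\sigma$, and we declare the subcube regular.

Otherwise, the input sets of $s$ triples form a sunflower. Each input in its kernel has degree at least $s>D$, so it is a seed bit. A triple's marginal is the average of its marginals over the assignments to the kernel. Hence each triple stays asymmetric under some assignment, and one assignment works for at least $s/2^{3D}$ triples. Under that assignment these triples are separated.

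Split the subcube on the kernel. By Lemma 3, the part given by this assignment is far. Call the other parts undecided.

At the end there are at most $2^{4Dt}$ subcubes. The undecided ones have total probability at most $(1-2^{-3D})^t$. ∎

### B.3 Full Version of Theorem 2 and Its Proof

**Proposition 1.** Fix $q,d,\mathcal U$ and $\delta>0$. There are a finite $\mathcal P$ and a number $n_0$ such that, for every $(d,\mathcal U)$-circuit with $n\ge n_0$ outputs, there are a state $\rho'$ and a $\mathcal P$-mixture $\tau$ with the following properties.

(i) $\|\operatorname{Sym}\rho'-\tau\|_1\le\delta$.

(ii) $F(\omega,\rho)\le F(\omega,\rho')+\delta$ for all symmetric states $\omega$.

(iii) If the circuit has classical output, then $\rho'$ is diagonal and $M(\omega,\rho)\le M(\omega,\rho')+\delta$ for all symmetric distributions $\omega$.

(iv) Each $\sigma$ used in $\tau$ is $|0\rangle\langle0|$ or a one-site marginal of a restriction of the circuit. Without seed bits, $\tau$ is a single twisted state.

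By (F2) and (F3), properties (i) and (ii) give
$$F(\omega,\rho)\le F(\omega,\operatorname{Sym}\rho')+\delta\le F(\omega,\tau)+\sqrt\delta+\delta.$$
Theorem 2 follows after rescaling $\delta$.

**Proof of Proposition 1.**

**Step 1: Reduction to full rank.** For $\sigma\in\Sigma$, let $P$ project onto its support $W$. Define the channel
$$\Lambda_\sigma(\mu)=P\mu P+\operatorname{tr}((\mathbb 1-P)\mu)\,\sigma.$$
It fixes $\sigma$ and maps every state to a state on $W$. Fix a unitary dilation $U:\mathbb C^q\otimes\mathbb C^m\to W\otimes\mathbb C^{m'}$ of $\Lambda_\sigma$, with a pure ancilla in $\mathbb C^m$.

Given a system, give each output a private copy of this ancilla, and replace $\alpha_i$ by
$$O\mapsto(\alpha_i\otimes\mathrm{id})\big(U^\dagger(O\otimes\mathbb 1)U\big).$$
The resulting *repaired* system has output state $\Lambda_\sigma^{\otimes n}(\rho)$ on $W^{\otimes n}$. Repairing preserves neighborhoods, sparsity and $\sigma$-goodness. The types of repaired circuits come from a finite set.

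Theorem 1 can therefore produce only countably many pairs from repaired circuits. Enumerate them. Let $\mathcal P_j$ contain the first $j$ of them, together with the pair $(\sigma,\text{scalars})$ for every $\sigma\in\Sigma$.

Suppose the proposition fails for some $\delta$. Then there is a sequence of circuits with $n$ increasing to infinity, whose $j$-th member is a counterexample for $\mathcal P_j$. We show that (i)–(iv) hold with error $o(1)$ along a subsequence, which is a contradiction.

**Step 2: Sparse pieces.** Let $f_n(k)$ be $1/n$ times the total degree of the inputs of degree at most $k$. Then $f_n(k)\le D$. Pass to a subsequence along which $f_n(k)\to f(k)$ for every $k$, and let $f(\infty)=\lim_kf(k)$. Choose $K_n\to\infty$ so slowly that $f_n(K_n)\to f(\infty)$.

Let $H$ be the set of inputs of degree greater than $K_n$. For large $n$ these are seed bits, and $|H|\le Dn/K_n=o(n)$. In any restriction that fixes all of $H$, and for $K_n\ge k$,
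$$|B_k|/n\le f_n(K_n)-f_n(k)\longrightarrow f(\infty)-f(k).$$
So every sequence of such restrictions is sparse.

Apply Lemma 5. Let $\ell$ be a regular subcube, with data $\sigma_\ell$ and $E_\ell$. Let $x$ be an assignment to the bits of $H$ not fixed by $\ell$. We call $(\ell,x)$ a *piece* and write $\rho^{\ell,x}$ for its output. The piece is *live* if $\operatorname{ov}(\rho^{\ell,x})>2^{-|H|}/n$.

There is a sequence $\theta_n\to0$ such that, in every live piece, all but $\theta_nn$ outputs are $\sigma'$-good for some $\sigma'\in\Sigma$. Otherwise we could choose live pieces along a subsequence in which, for every $\sigma'$, a fixed positive fraction of outputs is not good. Since $2^{-|H|}/n=e^{-o(n)}$, this would contradict Lemma 4.

**Step 3: Most live pieces are twisted.** Let $\operatorname{err}(\ell,x)\le2$ be the trace-norm distance from $\operatorname{Sym}\Lambda_{\sigma_\ell}^{\otimes n}(\rho^{\ell,x})$ to the nearest $(\sigma_\ell,G)$-twisted state with $(\sigma_\ell,G)\in\mathcal P_j$. We claim that
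$$\max_{\ell\text{ regular}}\ \mathbb E_x\big[\mathbf 1\{(\ell,x)\text{ is live}\}\operatorname{err}(\ell,x)\big]\to0.\tag{6}$$

Suppose not. After passing to a subsequence, there are a constant $\gamma>0$, states $\sigma,\sigma'\in\Sigma$, and regular subcubes $\ell$ with $\sigma_\ell=\sigma$, such that the following event has probability at least $\gamma$ over $x$:
$$\operatorname{err}(\ell,x)\ge\gamma,\quad\text{and all but }\theta_nn\text{ outputs are }\sigma'\text{-good.}\tag{7}$$
The rank of $\sigma$ is at least two, since otherwise the error is zero.

All pieces of $\ell$ have the same sets $L_i$ and $N(i)$. Let $Y$ be the set of outputs that fail to be $\sigma'$-good for *at least one* $x$. We show that $|Y|=o(n)$.

If not, then along a subsequence Lemma 2(b) gives $J\subseteq Y$ with $|J|=\Omega(n)$, whose members have disjoint neighborhoods of size at most a constant $k$. For $i\in J$, the event that $i$ is not good depends on at most $Dk$ bits of $x$. It therefore has probability at least $2^{-Dk}$. By regularity, each bit of $x$ affects at most $n/t$ of these events.

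The number of events that occur thus has mean $\Omega(n)$ and variance at most $Dkn^2/t=o(n^2)$. By Chebyshev's inequality, it is $\Omega(n)$ with probability $1-o(1)$. This contradicts (7), so $|Y|=o(n)$.

An output outside $Y\cup E_\ell$ has marginal $\sigma'$ for every $x$, and marginal $\sigma$ on average. Hence $\sigma'=\sigma$.

In the repaired subcube $\ell$, pairs outside $E_\ell$ still have marginal $\sigma\otimes\sigma$. So for every Hermitian $O$ on $W$ with $\operatorname{tr}(\sigma O)=0$,
$$\mathbb E_x\operatorname{tr}\Big(\Lambda_\sigma^{\otimes n}(\rho^{\ell,x})\Big(\sum_{i\in Y}O_i\Big)^2\Big)\le2\|O\|^2\big(|Y|+|E_\ell|^2\big)=o(n).$$
Sum this over a basis of such $O$. The terms are nonnegative, and (7) has probability at least $\gamma$. So for each $n$ we can choose an $x$ satisfying (7) in such a way that the sum is $o(n)$.

The chosen repaired pieces satisfy the hypotheses of Theorem 1 on $W$. The pair given by that theorem lies in $\mathcal P_j$ for large $j$. Thus $\operatorname{err}(\ell,x)\to0$ along a subsequence, contradicting (7). This proves (6).

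**Step 4: Assembling the pieces.** For regular $\ell$, let
$$\mu_\ell=\sum_{x:\,(\ell,x)\text{ live}}\Pr[\ell,x]\,\rho^{\ell,x},\qquad\beta=\rho-\sum_\ell\mu_\ell.$$
The matrix $\beta$ collects the undecided subcubes, the far subcubes, and the pieces that are not live. By (F1),
$$\operatorname{ov}(\beta)\le o(1)+(\log n)^{O(1)}\big(2n^{-c}+2^{|H|}\cdot2^{-|H|}/n\big)=o(1).$$
Define
$$\rho'=\sum_\ell\Lambda_{\sigma_\ell}^{\otimes n}(\mu_\ell)+\operatorname{tr}(\beta)\,|0\rangle\langle0|^{\otimes n}.$$
Obtain $\tau$ from $\rho'$ by replacing each repaired live piece with the twisted state attaining $\operatorname{err}(\ell,x)$. Then (6) gives (i). Property (iv) holds by construction, because a circuit without seed bits has one subcube and at most one piece.

It remains to control the effect of repairing. Measure at each site whether it lies in the support of $\sigma_\ell$, and let $A$ be the set of sites that do not. Let $\Pi_\ell$ be the projection for the event $A=\emptyset$. Let $R_\ell$ be the projection for the event $\emptyset\ne A\subseteq E_\ell$. By regularity, $(\Pi_\ell+R_\ell)\sqrt{\mu_\ell}=\sqrt{\mu_\ell}$.

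Under a symmetric $\omega$, a uniformly chosen element of a nonempty $A$ is uniform in $[n]$. Hence $\operatorname{tr}(\omega R_\ell)\le|E_\ell|/n$. With $\beta'=\sum_\ell R_\ell\mu_\ell R_\ell$, it follows that
$$F(\omega,\beta')\le\sum_\ell\|\sqrt\omega R_\ell\sqrt{\mu_\ell}\|_1\le\sum_\ell\sqrt{|E_\ell|/n}=o(1).$$
Since $\Pi_\ell$ is a Kraus operator of $\Lambda_{\sigma_\ell}^{\otimes n}$, we also have $\sum_\ell\Pi_\ell\mu_\ell\Pi_\ell\le\rho'$.

Apply (F1) and the triangle inequality to the block row matrix
$$[\sqrt{\mu_\ell}]_\ell=[\Pi_\ell\sqrt{\mu_\ell}]_\ell+[R_\ell\sqrt{\mu_\ell}]_\ell.$$
This gives $F(\omega,\rho)\le F(\omega,\rho')+F(\omega,\beta')+F(\omega,\beta)$, which proves (ii).

If the circuit has classical output, all these matrices are diagonal. Then $\rho\le\rho'+\beta'+\beta$ entrywise, and (F4) gives (iii). ∎

## C Materials for Section 6

**Proof of Theorem 3.** Let $\tau=\sigma^{\otimes n}T$ and $r=\dim W$. Purify $\sigma$ as
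$$\Omega=(\sqrt\sigma\otimes\mathbb 1)\sum_a|a\rangle|a\rangle\in W\otimes W.$$
For $h\in G$, put $\Omega_h=(h\otimes\mathbb 1)\Omega$. Vectors from different classes of $\bar G$ are orthogonal. Since $G$ commutes with $\sigma$,
$$\Omega_{hk}=(\mathbb 1\otimes k^{\mathsf T})\,\Omega_h\qquad(h,k\in G).\tag{8}$$

Fix a representative of each class of $\bar G$. The span of the $h^{\otimes n}$ is a $*$-algebra, so $\sqrt T=\sum_{h\in\bar G}a_hh^{\otimes n}$ for some numbers $a_h$. The vector $\Psi=\sum_ha_h\Omega_h^{\otimes n}$ purifies $\tau$, and $\sum_h|a_h|^2=1$.

Split the sites into a block $0$ of size $r_0\in[r,2r)$ and blocks $1,\dots,m$ of size $r$. The scalars in $SU(W)$ are $r$-th roots of unity, so $\Omega_h^{\otimes r}$ depends only on the class of $h$. Give block $b$ a register $g_b$ with basis $\bar G$, which fits in two wires. The layers are as follows.

- Layer 1 prepares $\sum_ha_h|h\rangle$ in $g_0$ and the uniform superposition in every other $g_b$.
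- Layers 2 and 3 write $g_{b-1}^{-1}g_b$ in a fresh register, first for odd $b$ and then for even $b\ge2$.
- Layer 4 applies the isometry $|h\rangle\mapsto\Omega_h^{\otimes r_0}$ to $g_0$, and $|h\rangle\mapsto\Omega_h^{\otimes r}$ to every other $g_b$.

The outputs are the first halves of the $n$ pairs. Each gate acts on at most $4q$ wires, and only the gate preparing $g_0$ depends on $T$.

The values in the fresh registers determine $k_b=g_0^{-1}g_b$ for all $b$. Given these values, the state of the pairs is
$$\sum_ha_h\,\Omega_h^{\otimes r_0}\otimes\Omega_{hk_1}^{\otimes r}\otimes\dots\otimes\Omega_{hk_m}^{\otimes r}.$$
By (8), it differs from $\Psi$ by a unitary on the discarded halves. So the output is $\tau$. ∎

**Proof of Corollary 1.** Necessity is Theorem 2. For sufficiency, note that the twisted states of one pair form a convex set. So a $\mathcal P$-mixture needs only $|\mathcal P|$ terms.

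Place their circuits one after another, with common output wires. Round the weights to multiples of $2^{-b}$, and let $b$ seed bits select which circuit acts. Replace the exceptional gate of each circuit by a nearby gate from a finite net. The trace-norm error is arbitrarily small, uniformly in $n$, when $b$ is large and the net is fine. Apply (F3). ∎

**Proof of Corollary 2.** If $G$ consists of scalars, then the twisted state is $\sigma^{\otimes n}$. Otherwise, take a nonscalar $h\in G$, with eigenvalues $\zeta\ne\bar\zeta$. In its eigenbasis, $\sigma=\operatorname{diag}(p,1-p)$. The equation $p\zeta+(1-p)\bar\zeta=0$ forces $p=1/2$.

So every nonscalar element of $G$ is traceless, and it equals $\mathrm i$ times a real unit combination of $\mathsf X,\mathsf Y,\mathsf Z$. Different classes have orthogonal axes. A change of basis moves these axes to the coordinate axes, which gives the stated form. Conversely, every state of that form is twisted by a conjugate of the group generated by $\mathrm i\mathsf X$ and $\mathrm i\mathsf Z$. ∎

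**Proof of Theorem 4.** Apply Proposition 1 with $\delta/3$. Since $\operatorname{Sym}\rho'$ is diagonal, (i) and (iii) give
$$d_{\rm TV}(\omega,\operatorname{diag}\tau)\le d_{\rm TV}(\omega,\operatorname{Sym}\rho')+\delta/3\le d_{\rm TV}(\omega,\rho)+2\delta/3.$$
By (iv), every $\sigma$ used in $\tau$ is a diagonal matrix $\operatorname{diag}\pi$. As $\mathcal P$ is finite, it suffices to fix one such pair $(\sigma,G)$ and approximate the diagonals of its twisted states, uniformly, within $o(1)$.

Write such a state as $\tau_0=\sigma^{\otimes n}\sum_{h\in\bar G}c_hh^{\otimes n}$, using class representatives. By admissibility, $c_h=\operatorname{tr}(\tau_0(h^{-1})^{\otimes n})$, so $|c_h|\le1$. Its diagonal is
$$y\longmapsto\pi^{\otimes n}(y)\sum_{h\in\bar G}c_h\prod_ih_{y_iy_i}.$$
The term indexed by $h$ has $\ell_1$ norm at most $(\sum_a\pi(a)|h_{aa}|)^n$. This is exponentially small unless $h$ is diagonal.

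The diagonal classes form an abelian subgroup of $\bar G$. Let $\Gamma$ be its character group, written additively. Fix a letter $a_0$ in the support of $\pi$, and let $\phi(a)\in\Gamma$ be the character $h\mapsto h_{aa}/h_{a_0a_0}$. For diagonal nonscalar $h$,
$$\mathbb E_{a\sim\pi}\,\phi(a)(h)=\operatorname{tr}(\sigma h)/h_{a_0a_0}=0.$$
So $\phi(a)$ is uniform on $\Gamma$, and $(\pi,\phi)$ is a balanced labeling.

The terms with diagonal $h$ add up to $\pi^{\otimes n}(y)$ times a function of $\sum_i\phi(y_i)$. Consider the Markov operator that resamples $y$ from $\pi^{\otimes n}$ conditioned on this sum. It fixes that part and does not increase $\ell_1$ norms. Hence it moves $\operatorname{diag}\tau_0$ by $o(1)$. Its output is a mixture of the distributions $\mathcal D(\pi,\phi,s)$, as required.

The claim about circuits without seed bits follows from (iv). For a $d$-local function, (iv) shows that $\pi$ takes values in $2^{-d}\mathbb Z$. Then $1/|\Gamma|\in2^{-d}\mathbb Z$, so $|\Gamma|$ is a power of two. ∎

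**Proof of Corollary 3.** Here $\nu=\sum_sp_s\mathcal D(\pi,\phi,s)$ for a single labeling, and $|\Gamma|\le q$. Let $z_0=0$, let $z_1,\dots,z_{n-1}$ be uniform in $\Gamma$, and let $z_n\sim p$, all independently. Draw $y_i$ from $\pi$ conditioned on $\phi(y_i)=z_i-z_{i-1}$. Then $y\sim\nu$.

A random variable with $k$ values is a function of $k-1$ independent biased bits. So each $z_i$ needs fewer than $q$ bits. Drawing one private sample from every fiber of $\phi$ needs fewer than $q$ bits in total. Thus $y_i$ reads at most $3q$ bits. ∎
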